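\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Fr}{{\mathbb F}_r}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Skew polynomials and the girth conjecture]{Skew polynomials and the
girth conjecture for the Lazebnik--Ustimenko graphs over fields of square
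order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Lazebnik--Ustimenko graph $D(k,q)$ has girth exactly
$2\lfloor (k+5)/2\rfloor$ for every $k\geq 2$, provided that the prime power
$q$ is a square. For these fields this settles a conjecture made in 1995 by
F\"uredi, Lazebnik, Seress, Ustimenko and Woldar.

The cycles of minimal length come from factorizations of skew polynomials.
The polynomials that we need are obtained by embedding a quadratic function
field in a quaternion algebra, so that their existence depends only on two
local conditions.

By the same method we determine the girth of Ustimenko's graphs $A(k,q)$ for
all $k$ and all square $q\geq 9$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $q$ be a prime power and $k\geq 2$. In \cite{LU}, F.~Lazebnik and
V.~Ustimenko defined a $q$--regular bipartite graph $D(k,q)$ on $2q^k$
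vertices by a triangular system of quadratic equations. They showed that its
girth, the length of a shortest cycle, is at least
\[
2\left\lfloor \frac{k+5}{2}\right\rfloor=
\begin{cases} k+5, & k \text{ odd},\\ k+4, & k \text{ even}.\end{cases}
\]
The connected components of these graphs are among the standard examples of
dense graphs without short cycles \cite{LUW}. An account of their uses in
extremal graph theory and coding theory can be found in \cite{LW}.

Z.~F\"uredi, Lazebnik, \'A.~Seress, Ustimenko and A.~Woldar \cite{FLSUW}
conjectured that for odd $k$ and $q\geq 5$ the girth is exactly $k+5$. The
difficulty is to produce a cycle of this length when $q$ is fixed and $k$ is
large: one has to solve a growing system of equations over $\Fq$ in such a
way that none of the unknowns vanishes.

\subsection{}
The conjecture was proved in \cite{FLSUW} when $(k+5)/2$ divides $q-1$.
X.~Cheng, W.~Chen and Y.~Tang proved it when $(k+5)/2$ is a power of the
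characteristic \cite{CCT1}, and then when it is the product of such a power
and a divisor of $q-1$ \cite{CCT2}. For a given field these results cover a
set of $k$ of density zero. Further special cases are listed in \cite{LW}. A
proof for fields of characteristic $2$ has been announced very recently in
\cite{Two}.

Our main result (Theorem~\ref{main}) is that the girth of $D(k,q)$ equals
$2\lfloor (k+5)/2\rfloor$ for \emph{all} $k\geq 2$, odd or even, whenever
$q$ is a square. The characteristic is arbitrary. We know of no odd $q$ for
which the literature contains a proof of the conjecture for all $k$. We do
not settle the conjecture for odd $q$ that are not squares, and in
Sect.~\ref{limits} we explain what prevents the method from doing so.

\subsection{}
The proof goes as follows. A cycle of length $2m$ in $D(2m-4,q)$ can be
obtained from a product of $2m$ elementary matrices in $SL_2(\Fq[t])$ that
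is $t$--adically very close to $1$. It is easy to write down matrices of the
right degree that are this close to $1$. But only an exponentially small
proportion of the matrices of a given degree are products of the required
kind.

Suppose that $q=r^2$, and let $\OO=\Fq\{\tau\}$ be the ring of skew
polynomials, in which $\tau a=a^r\tau$. We show that, after a change of
variable, a product of two factors $1+\beta\tau$ with $\beta^{r+1}=1$
becomes a product of three elementary matrices (Lemma~\ref{key}). Whether an
element of $\OO$ splits into such factors depends only on its reduced norm,
and its distance from $1$ depends only on its reduced norm and trace. It is
therefore enough to find an element of $\OO$ with a prescribed
characteristic polynomial. This problem obeys a local-global principle.

\subsection{}
Ustimenko has introduced a second family of graphs, $A(k,q)$, whose girth
has also been the subject of a number of questions, see \cite{T,CETU}. We
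prove that it too equals $2\lfloor (k+5)/2\rfloor$, for all $k$ and all
square $q\geq 9$ (Theorem~\ref{mainA}). Here we impose the congruence at a
place where the quaternion algebra is split, and we use a Hermitian form to
keep the factorization from degenerating.

\subsection{}
Several of our tools have appeared before. The relation between $D(k,q)$ and
congruence quotients of a Bruhat--Tits tree is the basis of the recent proof
of Ustimenko's eigenvalue conjecture by F.~Yang, H.~Cai, C.~Zhang and Q.~Sun
\cite{YCZS}; we derive the version that we need directly. The factorization
of skew polynomials goes back to O.~Ore \cite{O}. Elements of the type
$1+\beta\tau$ are the generators in the constructions of M.~Morgenstern
\cite{Mo} and of D.~Cartwright and T.~Steger \cite{CS}. Short cycles in
Ramanujan graphs were found by means of the arithmetic of quaternions by
G.~Margulis \cite{Ma} and by N.~Biggs and A.~Boshier \cite{BB}. The graphs
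$D(k,q)$ are not defined by a division algebra, and what is new here is the
passage from the quaternionic setting to them.

\subsection{}
The sections are arranged as follows.

In Sect.~2 we define the graphs, state the conjecture and translate it into
the language of matrices.

In Sect.~3 we relate skew polynomials to elementary matrices, and deduce the
main theorem from an existence statement, Proposition~\ref{exist}.

In Sect.~4 we derive that proposition from a statement about two local
fields, Proposition~\ref{local}, which is proved in Sect.~5.

In Sect.~6 we treat the graphs $A(k,q)$.

In Sect.~7 we find cycles of other lengths and discuss the cases that remain.

\subsection{}
All rings have a unit. The matrix units in $\Mat_2$ are denoted by $E_{ij}$,
and the entries of a matrix $M$ by $M_{ij}$. A closed walk in a graph is
called \emph{reduced} if any two cyclically consecutive edges in it are
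distinct. A reduced closed walk of length $n$ contains a cycle of length at
most $n$.

\section{Background and the matrix model}

\subsection{The girth conjecture}
Each of the graphs $D(k,q)$ and $A(k,q)$ has two copies of $\Fq^k$ as its set
of vertices. Their elements are called points $(p_1,\ldots,p_k)$ and lines
$[l_1,\ldots,l_k]$. In $D(k,q)$ a point and a line are adjacent if for
$2\leq i\leq k$
\begin{equation}\label{defD}
p_i+l_i=\begin{cases}
p_1l_{i-1}, & i=2,3,\\
p_{i-2}\,l_1, & i\geq 4,\ i\equiv 0,1 \pmod 4,\\
p_1l_{i-2}, & i\geq 4,\ i\equiv 2,3 \pmod 4.
\end{cases}
\end{equation}
In $A(k,q)$ they are adjacent if for $2\leq i\leq k$
\begin{equation}\label{defA}
p_i+l_i=\begin{cases}
p_{i-1}\,l_1, & i \text{ even},\\
p_1l_{i-1}, & i \text{ odd}.
\end{cases}
\end{equation}
Other signs are sometimes used in these equations. They give isomorphic
graphs, as one sees by changing the signs of some coordinates. For $k=2,3$
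the two graphs coincide.

In both graphs a vertex has exactly one neighbor with any given first
coordinate. Hence forgetting the last coordinate is a covering map
$D(k+1,q)\to D(k,q)$, and likewise for $A$. A covering map sends reduced
closed walks to reduced closed walks, so the girth is a non-decreasing
function of $k$.

\begin{thm}[\cite{LU}]\label{lower}
For all $k\geq2$ and all $q$, the girth of $D(k,q)$ is at least
$2\lfloor (k+5)/2\rfloor$.
\end{thm}

This is usually stated for odd $k\geq 3$. The case of even $k\geq 4$ follows
by monotonicity, and $D(2,q)$ visibly has no cycle of length $4$. See
\cite{T} for a short proof.

\begin{conj}[\cite{FLSUW}]\label{conj}
For odd $k\geq 3$ and $q\geq 5$, the girth of $D(k,q)$ equals $k+5$.
\end{conj}

By monotonicity, the bound of Theorem~\ref{lower} is attained for all $k$ as
soon as it is attained for all even $k$. Thus we have to construct, for
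every $m\geq 3$, a reduced closed walk of length $2m$ in $D(2m-4,q)$.

\subsection{Alternating words}
Consider the elements $x=E_{12}$ and $y=tE_{21}$ of $\Mat_2(\Fq[[t]])$. They
satisfy $x^2=y^2=0$ and $xy+yx=t$. By a \emph{word} we mean a non-empty
product in which $x$ and $y$ alternate. The words are
\begin{equation}\label{words}
\begin{aligned}
(xy)^j&=t^jE_{11}, &\qquad (xy)^{j-1}x&=t^{j-1}E_{12},\\
(yx)^j&=t^jE_{22}, &\qquad (yx)^{j-1}y&=t^{j}E_{21},
\end{aligned}
\end{equation}
where $j\geq 1$. Those that begin with $x$ occupy the first row.

Let $J_n$ be the set of all, possibly infinite, $\Fq$--linear combinations of
words of length at least $n$. It is an $\Fq[[t]]$--module, and
$J_aJ_b\subset J_{a+b}$. The set $J_1$ consists of the matrices that are
strictly upper triangular modulo $t$. Put
\[
\UU_n=SL_2(\Fq[[t]])\cap(1+J_n),\qquad \UU=\UU_1 .
\]
Each $\UU_n$ is a normal subgroup of $\UU$. An element $g\in\UU$ has a unique
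expansion $g=1+\sum_w g_w w$ in words. The maps $g\mapsto g_x$ and
$g\mapsto g_y$ are homomorphisms from $\UU$ to $\Fq$. The vanishing of the
coefficient of $t$ in $\det g$ reads
\begin{equation}\label{det}
g_{xy}+g_{yx}=g_xg_y .
\end{equation}
For $a,b\in\Fq$ we have the following elements of $\UU$:
\[
X(a)=1+ax=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
Y(b)=1+by=\begin{pmatrix}1&0\\bt&1\end{pmatrix}.
\]

\subsection{From matrices to edges}
Define signs $\epsilon(w)$ by setting $\epsilon(x)=1$, $\epsilon(y)=-1$, and
changing the sign each time a letter is appended on the right. Given
$g\in\UU$, put
\[
P=gY(-g_y),\quad L=gX(-g_x),\qquad
p(w)=\epsilon(w)P_w,\quad l(w)=-\epsilon(w)L_w .
\]

We attach a word $w_i$ to each index $i\geq 2$. For the graph $A(k,q)$, let
$w_i$ be the word of length $i$ that begins with $x$. For the graph $D(k,q)$,
let
\[
w_2=xy,\quad w_3=xyx,\quad w_4=yxy,\quad w_5=xyxy,\quad w_6=yxyx,\quad\ldots
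\]
In general, for $i\geq 3$ the word $w_i$ has length $\lceil i/2\rceil+1$, and
begins with $x$ if $i$ is odd and with $y$ if $i$ is even. In either case,
let $e(g)$ be the pair formed by the point and the line with coordinates
\[
p_1=g_x,\quad l_1=g_y,\qquad p_i=p(w_i),\quad l_i=l(w_i)\quad (2\leq i\leq k).
\]

\begin{lem}\label{edges}
{\em (1)} The pair $e(g)$ is an edge. The edges $e(g)$ and $e(gX(a))$ have
the same line, and the edges $e(g)$ and $e(gY(b))$ have the same point.

{\em (2)} In $D(2m-4,q)$, $m\geq 3$, we have $e(h)=e(1)$ for all
$h\in\UU_m$.

{\em (3)} Every edge of $A(k,q)$ has the form $e(g)$. In this graph
$e(g)=e(g')$ if and only if $g_y=g'_y$ and $g_w=g'_w$ for all words $w$ of
length at most $k$ that begin with $x$.
\end{lem}

\begin{proof}
We have $P(1+l_1y)=g=L(1+p_1x)$. Comparing the coefficients of a word of the
form $wy$ or $wx$, we find
\begin{equation}\label{rel}
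p(wy)+l(wy)=p(w)\,l_1,\qquad p(wx)+l(wx)=p_1\,l(w).
\end{equation}
Since $p(x)=p_1$, this gives \eqref{defA}.

In the case of $D(k,q)$, deleting the last letter of $w_2$, $w_3$, $w_4$
gives $x$, $w_2$, $yx$, respectively, and for $i\geq 5$ deleting the last
letter of $w_i$ gives $w_{i-2}$. For $i\geq3$ the deleted letter is $y$
exactly when $i\equiv0,1\pmod 4$. Since $P_y=0$, formula \eqref{det} shows
that $p(yx)=p(xy)=p_2$. Hence \eqref{rel} gives \eqref{defD}. The rest of (1)
holds because $L$ depends only on the coset $gX(\Fq)$, and $P$ only on the
coset $gY(\Fq)$.

The words used for $D(2m-4,q)$ have length at most $m-1$. So all coordinates
of $e(h)$ vanish for $h\in\UU_m$, which proves (2).

Given a point of $A(k,q)$, we can choose an upper triangular $P\in\UU$ whose
first row has the corresponding coefficients. Then the edges $e(PY(b))$,
$b\in\Fq$, are all the edges at this point. Finally, the edge $e(g)$ is
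determined by $l_1=g_y$ and by its point, that is, by the coefficients $P_w$
for the words $w$ described in (3). Once $g_y$ is known, the formulas
$P=gY(-g_y)$ and $g=PY(g_y)$ show that these coefficients of $P$ and of $g$
determine each other.
\end{proof}

\subsection{Closed walks and traces}
Consider a product
\begin{equation}\label{prod}
h=X(a_1)Y(b_1)\cdots X(a_m)Y(b_m),\qquad m\geq 1.
\end{equation}
We call it a \emph{reduced product of length $2m$} if all $a_i$ and $b_i$ are
non-zero. By \eqref{words}, $\tr h$ is a polynomial in $t$ of degree at most
$m$, in which $t^m$ has the coefficient $\prod_i a_ib_i$. Hence
\begin{equation}\label{crit}
\text{the product \eqref{prod} is reduced}\quad\Longleftrightarrow\quad
\deg\tr h=m .
\end{equation}

\begin{lem}\label{walks}
Let $g\in\UU$. In either graph, the edge $e(g)$ lies on a reduced closed walk
of length $2m$ if and only if $e(gh)=e(g)$ for some reduced product $h$ of
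length $2m$.
\end{lem}

\begin{proof}
By Lemma~\ref{edges}(1), consecutive edges in the sequence
\[
e(g),\quad e(gX(a_1)),\quad e(gX(a_1)Y(b_1)),\quad\ldots,\quad e(gh)
\]
share alternately a line and a point. At each step the first coordinate of
the other endpoint changes by $a_i$ or $b_i$. A neighbor of a vertex is
determined by its first coordinate. Therefore, as $h$ runs over the reduced
products of length $2m$, we obtain exactly the sequences of $2m+1$ edges that
start with $e(g)$, leave it through its line, and never backtrack.
\end{proof}

We conclude that Conjecture~\ref{conj}, together with its analogue for even
$k$, holds for a given $q$ if for every $m\geq3$ the group $\UU_m$ contains a
reduced product of length $2m$.

\section{Construction of short cycles}

From now until the end of Sect.~6 we assume that $q=r^2$. We write
$\bar a=a^r$ for $a\in\Fq$, and put $S=\{\beta\in\Fq : \beta\bar\beta=1\}$.

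\subsection{The ring $\OO$}
Let $\OO=\Fq\{\tau\}$ be the ring of polynomials $\sum a_j\tau^j$ with the
commutation rule $\tau a=\bar a\tau$. It admits division with remainder, so
each of its left ideals is principal. Put
\[
z=\tau^2,\qquad R=\Fr[z],\qquad F=\Fr(z),\qquad \DD=\OO\otimes_RF .
\]
Then $R$ is the center of $\OO$, and $\DD$ is a quaternion algebra over $F$.

Every $B\in\OO$ is uniquely of the form $f+g\tau$ with $f,g\in\Fq[z]$. We let
the bar act on $\Fq[z]$ through the coefficients. The formula
\[
\rho(f+g\tau)=\begin{pmatrix} f&g\\ z\bar g&\bar f\end{pmatrix}
\]
defines an embedding of rings $\rho:\OO\to\Mat_2(\Fq[z])$. The reduced trace
and norm are
\[
\Trd B=\tr\rho(B)=f+\bar f,\qquad \Nrd B=\det\rho(B)=f\bar f-zg\bar g .
\]
For non-zero $f$ and $g$, the degree and the order at $z=0$ are even for
$f\bar f$ and odd for $zg\bar g$. It follows that for $B\neq0$
\begin{equation}\label{val}
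\deg_z\Nrd B=\deg_\tau B,\qquad \ord_z\Nrd B=\ord_\tau B .
\end{equation}
In particular, $\DD$ is a division algebra.

\subsection{Linear factors}
For $\beta\in S$ we have
\begin{equation}\label{inv}
(1+\beta\tau)(1-\beta\tau)=1-z .
\end{equation}

\begin{lem}\label{factor}
Let $B\in\OO$ be an element that is not divisible by $1-z$, and suppose that
$\Nrd B=(1-z)^n$. Then
\[
B=(1+\beta_1\tau)\cdots(1+\beta_n\tau)\,\lambda,
\]
where $\beta_1,\ldots,\beta_n,\lambda\in S$ and $\beta_i+\beta_{i+1}\neq0$
for $1\leq i<n$.
\end{lem}

\begin{proof}
For $n=0$ this follows from \eqref{val}. Let $n\geq1$, write $B=f+g\tau$, and
put $a=f(1)$, $b=g(1)$. These two elements are not both zero, and
$a\bar a=b\bar b$. So $\beta=b/\bar a$ is defined and lies in $S$. In the
product
\[
(1-\beta\tau)B=(f-\beta z\bar g)+(g-\beta\bar f)\tau
\]
both coefficients vanish at $z=1$. Hence the product equals $(1-z)B'$ with
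$B'\in\OO$, and \eqref{inv} gives $B=(1+\beta\tau)B'$. The element $B'$ has
reduced norm $(1-z)^{n-1}$ and is not divisible by $1-z$, so the
factorization follows by induction. If $\beta_i+\beta_{i+1}$ were zero, $B$
would be divisible by $1-z$, again by \eqref{inv}.
\end{proof}

The next identity is the link between $\OO$ and the graphs.

\begin{lem}\label{key}
Put $s=z/(1-z)$. For all $\beta,\gamma\in S$ we have
\[
\frac{1}{1-z}\,\rho\bigl((1+\beta\tau)(1+\gamma\tau)\bigr)=
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\(\bar\beta+\bar\gamma)s&1\end{pmatrix}
\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Using $\beta\bar\beta=\gamma\bar\gamma=1$ and $s(1-z)=z$, one checks that
\begin{align*}
\rho(1+\beta\tau)=\begin{pmatrix}1&\beta\\ \bar\beta z&1\end{pmatrix}&=
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \bar\beta s&1\end{pmatrix}
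\begin{pmatrix}1-z&0\\0&1\end{pmatrix},\\
\rho(1+\gamma\tau)=\begin{pmatrix}1&\gamma\\ \bar\gamma z&1\end{pmatrix}&=
\begin{pmatrix}1&0\\0&1-z\end{pmatrix}
\begin{pmatrix}1&0\\ \bar\gamma s&1\end{pmatrix}
\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}.
\end{align*}
When we multiply these expressions, the two diagonal matrices combine to the
scalar $1-z$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $q$ be a prime power that is a square. Then for every $k\geq2$ the girth
of $D(k,q)$ equals $2\lfloor(k+5)/2\rfloor$.
\end{thm}

We deduce the theorem from the following proposition, which is proved in
Sects.~4 and~5. Only the case $z_0=0$ of part (1) is needed at present. The
rest will be used in Sect.~6.

\begin{prop}\label{exist}
Let $m\geq1$ and $z_0\in\Fr$, $z_0\neq1$.

{\em (1)} There exist $c\in\Fr^\times$ and $H\in\OO$ such that
\begin{equation}\label{charpol}
\Trd H=2(1-z)^m+c(z-z_0)^m,\qquad \Nrd H=(1-z)^{2m}.
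\end{equation}

{\em (2)} If $z_0\neq0$ and $m\geq4$, then $H$ can be chosen of the form
\[
H=(1-z)^m+(z-z_0)^2C,
\]
where $C\in\OO$ and the value of $\rho(C)$ at $z=z_0$ is not a scalar
matrix.
\end{prop}

Note that any $H\in\DD$ satisfying \eqref{charpol} also satisfies
\begin{equation}\label{shift}
\begin{aligned}
\Trd\bigl(H-(1-z)^m\bigr)&=c(z-z_0)^m,\\
\Nrd\bigl(H-(1-z)^m\bigr)&=-c(1-z)^m(z-z_0)^m .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m\geq3$, and let $H$ be given by Proposition~\ref{exist}(1) with
$z_0=0$. By \eqref{shift} and \eqref{val},
\begin{equation}\label{cong}
H\equiv(1-z)^m \pmod{\tau^m}.
\end{equation}
The polynomial $\Trd H$ does not vanish at $z=1$, so $H$ is not divisible by
$1-z$, and Lemma~\ref{factor} applies. By \eqref{cong} the constant term of
$H$ is $1$. Thus
\[
H=(1+\beta_1\tau)\cdots(1+\beta_{2m}\tau),\qquad\beta_i\in S .
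\]

Set $t=z/(1-z)$, so that $\Fq[[t]]=\Fq[[z]]$, and put $\beta_0=\beta_{2m}$.
Applying Lemma~\ref{key} to the $m$ consecutive pairs of factors, we see that
\begin{equation}\label{h}
h:=X(\beta_0)\,\frac{\rho(H)}{(1-z)^m}\,X(-\beta_0)
=\prod_{i=1}^m X(\beta_{2i-2}+\beta_{2i-1})\,
Y(\bar\beta_{2i-1}+\bar\beta_{2i}),
\end{equation}
where the factors are ordered from left to right. By \eqref{charpol} we have
$\tr h=2+ct^m$. So $h$ is a reduced product of length $2m$, by \eqref{crit}.

For $a\in\Fq$ the matrix $\rho(a\tau)$ is strictly upper triangular modulo
$t$. Hence $\rho(a\tau^j)\in J_j$ for all $j\geq 1$. It now follows from
\eqref{cong} that $(1-z)^{-m}\rho(H)\in\UU_m$, and therefore $h\in\UU_m$.

By Lemmas~\ref{edges}(2) and~\ref{walks}, the graph $D(2m-4,q)$ has a reduced
closed walk of length $2m$. Given $k\geq2$, take $m=\lfloor(k+5)/2\rfloor$.
Then $k\leq2m-4$, so the girth of $D(k,q)$ is at most $2m$.
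Theorem~\ref{lower} gives the opposite inequality.
\end{proof}

\begin{rem}
Here is the smallest example. Let $q=4$ and $m=3$, and let $\omega$ generate
$\F_4^\times=S$. One can take
$(\beta_1,\ldots,\beta_6)=(1,\omega,1,\omega^2,\omega,\omega^2)$. Formula
\eqref{h} gives
\[
h=X(\omega)Y(\omega)X(\omega^2)Y(\omega^2)X(1)Y(1),
\]
and one checks directly that $h_x=h_y=h_{xy}=h_{yx}=0$.\qed
\end{rem}

\section{Passage to two local fields}

\subsection{The embedding theorem}
Fix $m$ and $z_0$ as in Proposition~\ref{exist}. For $c\in\Fr^\times$ put
\[
u=c\left(\frac{z-z_0}{1-z}\right)^m\in F,\qquad
\Phi_c(T)=T^2-(2+u)T+1 .
\]
Let $F_0=\Fr((z))$ and $F_\infty=\Fr((1/z))$ be the completions of $F$ at the
places $z=0$ and $z=\infty$.

\begin{prop}\label{local}
There exists $c\in\Fr^\times$ such that $\Phi_c$ is irreducible both over
$F_0$ and over $F_\infty$.
\end{prop}

In this section we assume Proposition~\ref{local}, fix such a $c$, and prove
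Proposition~\ref{exist}. We use the following standard consequence of the
Albert--Brauer--Hasse--Noether theorem, see \cite[Sect.~14.6]{V}.

\begin{thm}\label{ABHN}
Let $\DD$ be a quaternion algebra over a global field $F$, and let $E$ be a
separable quadratic field extension of $F$. Then $E$ embeds in $\DD$ over $F$
if and only if $E\otimes_FF_v$ is a field for every place $v$ at which $\DD$
is ramified.
\end{thm}

Our algebra $\DD$ is the cyclic algebra attached to the everywhere unramified
extension $\Fq(z)/F$ and to the element $z$. It is therefore split at every
place where $z$ is a unit, that is, away from $0$ and $\infty$. The
polynomial $\Phi_c$ is irreducible over $F$, and it is separable because
$2+u\neq0$. By Theorem~\ref{ABHN} it has a root $\theta\in\DD$, and it is
then the reduced characteristic polynomial of $\theta$. So the element
\[
H_0=(1-z)^m\theta\in\DD
\]
satisfies \eqref{charpol}. It remains to move it into $\OO$.

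\subsection{Conjugation into $\OO$}

\begin{lem}\label{conjug}
Suppose that $B\in\DD$ has reduced trace and norm in $R$. Then there is
$\eta\in\DD^\times$ such that $\OO+\OO B=\OO\eta$ and $\eta B\eta^{-1}\in\OO$.
\end{lem}

\begin{proof}
Put $I=\OO+\OO B$. After multiplication by a suitable non-zero element of
$R$, it becomes a non-zero left ideal of $\OO$, which is principal. Hence
$I=\OO\eta$ with $\eta\neq0$. Since $B^2\in R+RB$, we have $IB\subset I$.
In particular, $\eta B\in\OO\eta$.
\end{proof}

Applied to $B=H_0$, the lemma proves part (1) of Proposition~\ref{exist}.

Now suppose that $z_0\neq0$ and $m\geq4$. By \eqref{shift}, the element
\[
C_0=\frac{H_0-(1-z)^m}{(z-z_0)^2}
\]
has reduced trace and norm in $R$. It does not lie in $F$. Let
$\pp=(z-z_0)R$, and let the subscript $\pp$ denote completion. Since
$z_0\neq0$, the ring $\OO/\pp\OO$ is a cyclic algebra over the finite field
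$\Fr$, hence isomorphic to $\Mat_2(\Fr)$. Lifting idempotents, we get
$\OO_\pp\simeq\Mat_2(R_\pp)$ and $\DD_\pp\simeq\Mat_2(F_\pp)$.

Consider the set of $\xi\in\DD_\pp^\times$ for which $\xi C_0\xi^{-1}$ lies
in $\OO_\pp$ and is not scalar modulo $\pp$. This set is open. It is not
empty, because a non-scalar $2\times2$ matrix is conjugate to its companion
matrix. Since $\DD$ is dense in $\DD_\pp$, the set contains some
$\xi\in\DD^\times$. Apply Lemma~\ref{conjug} to $B=\xi C_0\xi^{-1}$. We have
$\OO_\pp\eta=\OO_\pp+\OO_\pp B=\OO_\pp$, so $\eta$ is a unit of $\OO_\pp$.
Therefore $C=\eta B\eta^{-1}$ lies in $\OO$, but not in $\Fr+\pp\OO$.

Write $C=f+g\tau$. If $\rho(C)$ were scalar at $z=z_0$, we would have
$g(z_0)=0$ and $f(z_0)\in\Fr$, that is, $C\in\Fr+\pp\OO$. So this value is not
scalar. The element $H=(1-z)^m+(z-z_0)^2C$ is conjugate to $H_0$, and hence
satisfies \eqref{charpol}. This proves part (2).

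\section{Verification of the local conditions}

In this section we prove Proposition~\ref{local}.

\subsection{A set of residues}
Define $\Sigma\subset\Fr^\times$ as follows. For odd $r$, let $\Sigma$
consist of those $a$ for which $a(a+4)$ is zero or a non-square. We have
$a(a+4)=a^2(1+4/a)$, and $1+4/a$ takes every value other than $1$ exactly
once. Hence $|\Sigma|=(r+1)/2$. For even $r$, let $\Sigma$ consist of those
$a$ for which $\operatorname{Tr}_{\Fr/\F_2}(1/a)=1$. Then $|\Sigma|=r/2$. In
both cases
\begin{equation}\label{half}
|\Sigma|>\tfrac12\,|\Fr^\times| .
\end{equation}

\begin{lem}\label{unit}
Let $v$ be one of the places $0,\infty$, and suppose that $v\neq z_0$. If
$u(v)\in\Sigma$, then $\Phi_c$ is irreducible over $F_v$.
\end{lem}

\begin{proof}
The function $w=(z-z_0)/(1-z)$ has degree one, and its value at $v$ lies in
$\Fr^\times$. So $u=cw^m$ is a unit at $v$. Put $a=u(v)$.

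If $r$ is even, the substitution $T=aT'$ turns the reduction of $\Phi_c$ into
a multiple of $T'^2+T'+a^{-2}$. This polynomial is irreducible over $\Fr$,
because $a^{-2}$ and $a^{-1}$ have the same trace to $\F_2$. Hence $\Phi_c$
is irreducible over $F_v$.

If $r$ is odd, the discriminant of $\Phi_c$ is $u(u+4)$. When $a\neq-4$, it
is a unit whose residue is a non-square. When $a=-4$, we have
$u+4=c\,(w^m-w(v)^m)$. Since $w-w(v)$ is a uniformizer at $v$, the order of
$u+4$ at $v$ is the largest power of the characteristic that divides $m$.
This number is odd. So in both cases the discriminant is not a square in
$F_v$.
\end{proof}

\subsection{The place where $u$ vanishes}

\begin{lem}\label{zero}
Let $z_0=0$. Suppose that $r$ is even, or that $m$ is odd, or that $c$ is a
non-square. Then $\Phi_c$ is irreducible over $F_0$.
\end{lem}

\begin{proof}
If $r$ is odd, then $u+4$ and $1-z$ are squares in $F_0$. So the discriminant
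is $cz^m$ times a square, and under our assumptions $cz^m$ is not a square.

Let $r$ be even. The substitution $T=uT'$ shows that $\Phi_c$ has a root in
$F_0$ only if $u^{-2}$ lies in the additive group
$\wp(F_0)=\{b^2+b : b\in F_0\}$. Write $m=2^jm'$ with $m'$ odd. Since $\Fr$
is perfect, $u=u_1^{2^j}$ for some $u_1\in F$ of order $m'$ at $z=0$. Every
element of $F_0$ is congruent to its square modulo $\wp(F_0)$, so
$u^{-2}\equiv u_1^{-1}$. But $u_1^{-1}$ has a pole of odd order, whereas a
pole of an element of $\wp(F_0)$ has even order.
\end{proof}

\subsection{Proof of Proposition~\ref{local}}
We have $u(\infty)=(-1)^mc$ and $u(0)=z_0^m\,u(\infty)$. We will take
$c=(-1)^ma$ with $a\in\Sigma$. Then $\Phi_c$ is irreducible over $F_\infty$,
by Lemma~\ref{unit}.

If $z_0\neq0$, the sets $\Sigma$ and $z_0^{-m}\Sigma$ meet, by \eqref{half}.
We choose $a$ in their intersection, and Lemma~\ref{unit} applies at the
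place $0$ as well.

If $z_0=0$, we use Lemma~\ref{zero}. When $r$ is even or $m$ is odd, any
$a\in\Sigma$ will do. When $r$ is odd and $m$ is even, we choose for $a=c$ a
non-square in $\Sigma$, which exists by \eqref{half}.

This proves Proposition~\ref{local}, and with it Proposition~\ref{exist} and
Theorem~\ref{main}.\qed

\section{The graphs $A(k,q)$}

\begin{thm}\label{mainA}
Let $q\geq9$ be a prime power that is a square. Then for every $k\geq2$ the
girth of $A(k,q)$ equals $2\lfloor(k+5)/2\rfloor$.
\end{thm}

For $k=2$ this is contained in Theorem~\ref{main}. By monotonicity it
suffices to show, for each $m\geq4$, that $A(2m-5,q)$ has no cycle shorter
than $2m$, and that $A(2m-4,q)$ has a reduced closed walk of length $2m$. We
will use the identity $\det(h-1)=2-\tr h$ for $h\in SL_2$.

\subsection{The lower bound}
This part of the argument is elementary and is valid for every $q$. Suppose
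that $A(2m-5,q)$ has a cycle of length $2n$. By Lemmas~\ref{edges}(3)
and~\ref{walks}, we have $e(gh)=e(g)$ for some $g\in\UU$ and some reduced
product $h$ of length $2n$. By Lemma~\ref{edges}(3) and \eqref{words}, this
means that $h_y=0$ and that the first row of $gh-g$ is divisible by
$t^{m-2}$.

Put $h'=ghg^{-1}$. The first row of $h'-1=(gh-g)g^{-1}$ is also divisible by
$t^{m-2}$. Since $h'_y=h_y=0$, we have $h'_{21}\equiv0\pmod{t^2}$. Since
$\det h'=1$ and $m\geq4$, we also have $h'_{22}\equiv1\pmod{t^2}$. So the
second row of $h'-1$ is divisible by $t^2$, and $2-\tr h=\det(h'-1)$ is
divisible by $t^m$. By \eqref{crit}, $2-\tr h$ is a polynomial of degree
$n\geq1$. Hence $n\geq m$.

\subsection{Expansion at a split place}
Since $r\geq3$, we can choose $z_0\in\Fr$ different from $0$ and $1$. Let $H$
and $C$ be given by Proposition~\ref{exist}(2). This time we put
\[
t=\frac{z}{1-z}-\frac{z_0}{1-z_0}=\frac{z-z_0}{(1-z_0)(1-z)},\qquad
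W=\frac{\rho(H)}{(1-z)^m}.
\]
We regard all matrices as functions of $t$. The value $t=0$ corresponds to
$z=z_0$.

The polynomial $\Trd H$ again does not vanish at $z=1$. By
Lemmas~\ref{factor} and~\ref{key},
\[
W=W_1\cdots W_m\,\diag(\lambda,\bar\lambda),\qquad
W_i=X(\beta_{2i-1})\,(1+b_isE_{21})\,X(\beta_{2i}),
\]
where $b_i=\bar\beta_{2i-1}+\bar\beta_{2i}\neq0$ and $s=t+z_0/(1-z_0)$. In
particular, $W\in SL_2(\Fq[t])$. The properties of $H$ translate into
\begin{equation}\label{W}
\tr W=2+c't^m,\qquad W=1+t^2M,
\end{equation}
where $c'\neq0$, $M\in\Mat_2(\Fq[t])$, and $M(0)$ is not scalar.

For $a\in\Fq$ put $N(a)=X(a)E_{21}X(-a)$. Up to a scalar factor, it is the
only non-zero nilpotent matrix that kills the column vector $(a,1)$. We have
\[
W_i=\bigl(1+tb_iN(\beta_{2i-1})\bigr)\,W_i(0).
\]
Move all the constant factors of $W$ to the right. Their product is $W(0)=1$,
so
\begin{equation}\label{nilp}
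W=(1+tN_1)\cdots(1+tN_m),\qquad N_i=b_i\,G_iN(\beta_{2i-1})G_i^{-1},
\end{equation}
where $G_i=W_1(0)\cdots W_{i-1}(0)$.

\begin{lem}\label{line}
There is a one-dimensional subspace of $\Fq^2$ that is not the kernel of any
$N_i$ and is not stable under $M(0)$.
\end{lem}

\begin{proof}
Consider the Hermitian form $Q(v)=z_0v_1\bar v_1-v_2\bar v_2$ on $\Fq^2$. For
$\beta\in S$, the value of $\rho(1+\beta\tau)$ at $z_0$ sends $v$ to
$(v_1+\beta v_2,\ z_0\bar\beta v_1+v_2)$, and
\[
Q(v_1+\beta v_2,\ z_0\bar\beta v_1+v_2)=(1-z_0)\,Q(v).
\]
Each $W_i(0)$ is a product of two such matrices divided by $1-z_0$. Hence it
preserves $Q$, and so does each $G_i$. The kernel of $N_i$ is spanned by the
image of $(\beta_{2i-1},1)$ under $G_i$. On this vector $Q$ takes the value
$z_0-1\neq0$. So none of the kernels is isotropic.

On the other hand, there are $r+1\geq4$ isotropic subspaces, spanned by the
vectors $(1,a)$ with $a\bar a=z_0$. The non-scalar matrix $M(0)$ preserves at
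most two of them.
\end{proof}

\subsection{Proof of Theorem~\ref{mainA}}
Conjugate $W$, $M$ and the $N_i$ by a constant matrix so that the subspace of
Lemma~\ref{line} is spanned by $(1,0)$. Formula \eqref{W} and the first
formula in \eqref{nilp} remain true. Now $M_{21}(0)\neq0$, and
$N_i=d_iN(a_i)$ for some $a_i,d_i\in\Fq$. After a further conjugation by
$X(-a_m)$, which fixes $(1,0)$, we may assume that $a_m=0$. Since
$1+td_iN(a_i)=X(a_i)Y(d_i)X(-a_i)$, we obtain
\[
W=X(a_1)Y(d_1)\,X(a_2-a_1)Y(d_2)\cdots X(a_m-a_{m-1})Y(d_m).
\]
By \eqref{W} and \eqref{crit}, this is a reduced product of length $2m$.

The entry $M_{21}$ is a unit of $\Fq[[t]]$, so we can put
\[
g=\begin{pmatrix}1&-M_{11}/M_{21}\\0&1\end{pmatrix}\in\UU .
\]
We have $t^4\det M=\det(W-1)=-c't^m$. Hence the first row of $gW-g=t^2gM$
equals
\[
\bigl(0,\ -t^2\det M/M_{21}\bigr)=\bigl(0,\ c't^{m-2}/M_{21}\bigr).
\]
By \eqref{words}, it involves only words of length at least $2m-3$. Moreover,
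$(gW)_y=g_y$, because $W\equiv1\pmod{t^2}$. By Lemma~\ref{edges}(3) we have
$e(gW)=e(g)$ in $A(2m-4,q)$, and Lemma~\ref{walks} gives a reduced closed
walk of length $2m$. The theorem is proved.\qed

\section{Longer cycles and remaining questions}

\subsection{}
The construction shows that these graphs avoid no even cycle of length
slightly above the girth.

\begin{cor}
Let $\Gamma$ be a graph $D(k,q)$ as in Theorem~\ref{main} or a graph $A(k,q)$
as in Theorem~\ref{mainA}, and let $n=\lfloor(k+5)/2\rfloor$. Then $\Gamma$
contains a cycle of length $2m$ for every $m$ with $n\leq m<2n$.
\end{cor}

\begin{proof}
The graph of the same family with $2m-4\geq k$ coordinates has a cycle of
length $2m$. Its image in $\Gamma$ is a reduced closed walk. If this walk
passed twice through some vertex, it would split there into two closed walks,
neither of which backtracks at an intermediate vertex. Each of them would
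contain a cycle, and we would have $2m\geq4n$.
\end{proof}

\subsection{}\label{limits}
Our argument leaves Conjecture~\ref{conj} undecided for odd non-square $q$.
One might hope to reach these fields by using another quaternion algebra, but
the following observation rules this out when $m$ is odd.

Let $q=p^e$ with $p$ prime, and let $h\in\UU_m$ be a reduced product of
length $2m$. By \eqref{words}, $\det(h-1)$ is divisible by $t^m$. So
\eqref{crit} forces $\tr h=2+ct^m$ with $c\neq0$. Suppose that $h$ lies in a
quaternion algebra $\DD'$ over a subfield $F'$ of $\Fq(t)$, such that
$\DD'\otimes_{F'}\Fq(t)=\Mat_2(\Fq(t))$. Then $F'$ contains $\F_p(ct^m)$, and
so the degree $[\Fq(t):F']$ divides $em$. An extension of odd degree cannot
split a quaternion division algebra. Hence $\DD'$ is not a division algebra
when $e$ and $m$ are both odd. In this case the shortest cycles, if they have
the conjectured length, must have a different origin.

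\subsection{}
The proof of Theorem~\ref{mainA} needs a third element of $\Fr$, and
therefore says nothing about the upper bound for $A(k,4)$. It would be
interesting to know the exact girth of $A(k,q)$ for $q=4$ and for non-square
$q$.

\end{document}
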